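\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Galg}{\mathbf{G}}
\newcommand{\Balg}{\mathbf{B}}
\newcommand{\Talg}{\mathbf{T}}
\newcommand{\Gt}{\tilde{\mathbf{G}}}
\newcommand{\Tt}{\tilde{\mathbf{T}}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
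\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Defining characteristic representations of extensions]
{On defining characteristic representations of finite groups of Lie type and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C20,\ 20C33}

\begin{document}

\begin{abstract}
We parameterize and count the irreducible defining characteristic
representations of arbitrary finite extensions of groups of Lie type,
including the rational points of all linear algebraic groups. For connected
reductive groups we determine which of these representations come from the
algebraic group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Galg$ be a linear algebraic group over $k=\bar\F_p$ and let $F$ be a
Steinberg endomorphism of $\Galg$, that is, some power of $F$ is a Frobenius
morphism. We want to describe the simple modules of the finite group
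$\Galg^F$ over $k$.

For semisimple simply connected $\Galg$ Steinberg~\cite{St63,St68} showed
that they are restrictions of simple $\Galg$-modules and are labelled by the
restricted weights. The case of a simply connected derived group is treated
in the appendix of~\cite{Hz09}. For connected reductive $\Galg$ there is also
the parameterization of Curtis and Richen~\cite{Cu70} in terms of the
$(B,N)$-pair. Brunat and Lübeck~\cite[Thm.~3.5]{BL13} gave a parameterization
for all connected reductive groups which can be computed from the root datum.
It is a direct product of a set of restricted weights and two finite abelian
groups. They remark that some simple $k\Galg^F$-modules are not restrictions
of $\Galg$-modules, and they count the semisimple classes of $\Galg^F$ for
simple $\Galg$, one type at a time.

In this paper we remove the hypotheses on the group. Our parameterization,
theorem~\ref{main}, applies to $\Galg^F$ for every linear algebraic group
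$\Galg$, connected or not. It also applies to every finite group with a normal
quasisimple subgroup of Lie type in characteristic $p$ and of center prime to
$p$, whatever diagonal, graph or field automorphisms are induced. It
constructs the modules, and it is compatible with group automorphisms and
with Galois action. The product in~\cite{BL13} cannot have this last property
(see~\ref{ssec:example}).

We then use it to answer three questions. First, for connected reductive
$\Galg$ we determine exactly which simple $k\Galg^F$-modules are restrictions
of $\Galg$-modules (theorem~\ref{lift}). The answer depends on the $p$-adic
digits of the highest weight. It gives a converse of Steinberg's theorem: all
simple modules are restrictions if and only if the fundamental group of the
derived group is a $p$-group. Second, we give one formula for the number of
simple modules which is valid for all of our groups (theorem~\ref{count}).
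Third, we parameterize the $p$-regular conjugacy classes of all of these
groups explicitly (theorem~\ref{classes}). As far as we know, these three
results are new.

The proof of theorem~\ref{main} is Clifford theory, with intertwining
operators normalized on a highest weight vector. This device is well known.
The closest earlier results are the verifications of the inductive Alperin
weight conditions in defining characteristic by Navarro and Tiep~\cite{NT11}
and Späth~\cite{Sp13}, which control the Clifford theory of these modules for
quasisimple groups, and the classification of the rational simple modules of
disconnected reductive groups by Achar, Hardesty and Riche~\cite{AHR20}. For
connected groups in good characteristic a formula for the number of semisimple
classes is due to Brunat~\cite[Thm.~3.5]{Br10}. Eberhard and
Garzoni~\cite[\S5]{EG23} count the semisimple classes of a simply connected
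group which are stable under a graph automorphism, and they bound class
numbers of almost simple groups. Digne and Michel~\cite[\S7]{DM15} classify
quasi-semisimple classes of disconnected groups by other methods. The idea of
separating classes by traces on fundamental modules is
Steinberg's~\cite{St65}; for disconnected algebraic groups see
Mohrdieck~\cite{Mo03}.

The paper is organized as follows. Section~\ref{sec:setup} describes the
groups we consider. It attaches to a finite group of Lie type a commutative
ring, on which we show that all automorphisms act.
Section~\ref{sec:main} contains the parameterization, a comparison
with~\cite{BL13} and an example. In section~\ref{sec:lift} we treat
restrictions from the algebraic group, and in section~\ref{sec:classes} the
$p$-regular classes.

\section{Finite groups of Lie type and their extensions}\label{sec:setup}

\subsection{Simply connected groups}\label{ssec:sc}
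Let $\Gt$ be semisimple and simply connected, possibly trivial, with a
Steinberg endomorphism $F$. We fix an $F$-stable maximal torus $\Tt$ in an
$F$-stable Borel subgroup with unipotent radical $\tilde{\mathbf U}$, and we
put
\[ S=\Gt^F,\qquad U=\tilde{\mathbf U}^F,\qquad H=\Tt^F,\qquad B=UH. \]
We identify $H$ with $B/U$. Let $\Xt$ be the character group of $\Tt$,
$\Delta$ the set of simple roots, and $\omega_\alpha$, $\alpha\in\Delta$, the
fundamental weights. For dominant $\mu\in\Xt$ we denote by $L(\mu)$ the simple
$\Gt$-module of highest weight $\mu$, by $\rho_\mu$ the representation, and by
$v_\mu$ a highest weight vector.

We write $F\mu=\mu\circ F$. There are a permutation $\tau$ of $\Delta$ and
powers $q_\alpha\geq1$ of $p$ with
$F\omega_{\tau\alpha}=q_\alpha\omega_\alpha$, see~\cite[\S11]{St68}. Some
power of $F$ acts on $\Xt$ as multiplication by a power $Q>1$ of $p$. For a
Frobenius morphism over $\F_q$ all $q_\alpha$ are equal to $q$. The set of
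restricted weights is
\[ \Lambda=\Big\{\sum_{\alpha\in\Delta} a_\alpha\omega_\alpha\ \Big|\
0\leq a_\alpha<q_\alpha\Big\}. \]
Each dominant weight is uniquely of the form $\mu_0+F\mu_1$ with
$\mu_0\in\Lambda$ and $\mu_1$ dominant. We use the following results of
Steinberg~\cite[13.1, 13.3]{St68} and of Curtis and Richen~\cite[4.3]{Cu70}.

\begin{theorem}\label{known}
(a) We have $L(\mu_0+F\mu_1)\cong L(\mu_0)\otimes(L(\mu_1)\circ F)$ for
$\mu_0\in\Lambda$ and dominant $\mu_1$.

(b) The restrictions to $S$ of the $L(\lambda)$, $\lambda\in\Lambda$, are
representatives of the isomorphism classes of simple $kS$-modules.

(c) For each simple $kS$-module $V$ the fixed space $V^U$ is a line.
\end{theorem}

We also use the standard facts that $U$ is a Sylow $p$-subgroup of $S$ with
normalizer $B$, and that the minimal subgroups of $S$ properly containing $B$
correspond to the $\tau$-orbits $I$ on $\Delta$. We denote them by $P_I$; they
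are the fixed points of the standard parabolic subgroups of type $I$.

\subsection{A ring and its digits}\label{ssec:ring}
We define the ring
\[ \cR=\{r\in k^\Delta\mid r_{\tau\alpha}=r_\alpha^{q_\alpha}
\textrm{ for all }\alpha\in\Delta\}. \]
It is a direct product of fields $\cR_I$, one for each $\tau$-orbit $I$, and
$\cR_I$ has $Q_I=\prod_{\alpha\in I}q_\alpha$ elements. The map
$t\mapsto(\omega_\alpha(t))_\alpha$ identifies $H$ with $\cR^\times$. A
dominant weight $\sum a_\alpha\omega_\alpha$ defines the function
$r\mapsto\prod r_\alpha^{a_\alpha}$ on $\cR$, where $0^0=1$.

We call
\[ \cD=\{p^i\omega_\alpha\mid \alpha\in\Delta,\ 1\leq p^i<q_\alpha\} \]
the set of \emph{digits}. The elements of $\Lambda$ are the linear
combinations $\sum_{\delta\in\cD}a_\delta\delta$ with $0\leq a_\delta<p$, and
the coefficients are unique. As functions on $\cR$, the digits are exactly the
ring homomorphisms $\cR\to k$, each occurring once. Hence $\Lambda$ is
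identified with the set of pairwise different functions
$(r_I)_I\mapsto\prod_I r_I^{e_I}$, $0\leq e_I<Q_I$, after choosing embeddings
$\cR_I\subset k$.

Let $\varphi$ be the automorphism $a\mapsto a^p$ of $k$. It permutes $\cD$ by
composition. Evaluation of the digits gives $\cR\otimes_{\F_p}k=k^{\cD}$, and
under this identification
\begin{equation}\label{eq:R}
\cR=\{(r_\delta)\in k^{\cD}\mid r_{\varphi\delta}=r_\delta^p
\textrm{ for all }\delta\in\cD\}.
\end{equation}

The function $\lambda$ on $\cR$ can be read off from the finite group.

\begin{lemma}\label{recognize}
Let $V=L(\lambda)|_S$ with $\lambda\in\Lambda$. Then
$\lambda(r)=\prod_I\lambda_I(r_I)$, where $\lambda_I$ is given on
$\cR_I^\times\leq H$ by the action on $V^U$, and where $\lambda_I(0)$ is $1$
if $P_I$ stabilizes $V^U$ and $0$ otherwise. In particular, twisting $V$ by an
automorphism $\gamma$ of $k$ yields $L(\gamma\circ\lambda)$.
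\end{lemma}
\pf We have $V^U=kv_\lambda$. If $\langle\lambda,\alpha^\vee\rangle=0$ for all
$\alpha\in I$, then $P_I$ stabilizes this line. Otherwise it does not, because
$P_I$ contains a representative of the longest element of the Weyl group of
$I$, and this element moves $\lambda$.
\epf

\begin{proposition}\label{aut}
Let $a$ be any automorphism of $S$ with $a(U)=U$. There is a unique ring
automorphism of $\cR$, also denoted by $a$, which induces the action of $a$ on
$H=B/U$ and permutes the $\cR_I$ as $a$ permutes the $P_I$. For
$\lambda\in\Lambda$ we have $L(\lambda)\circ a\cong L(\lambda\circ a)$ as
$kS$-modules.
\end{proposition}
\pf The automorphism stabilizes $B=N_S(U)$, so it permutes the $P_I$. Let
$a(P_I)=P_{I'}$. The derived group of the Levi subgroup of type $I$ is simply
connected, so its group $S_I$ of fixed points is generated by
$p$-elements~\cite[12.4]{St68}. Therefore
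\[ S_I\cong O^{p'}(P_I)/O_p(P_I),\qquad
\cR_I^\times=(B\cap O^{p'}(P_I))/U. \]
Thus $a$ induces compatible isomorphisms $S_I\to S_{I'}$ and
$\cR_I^\times\to\cR_{I'}^\times$. The ring attached to $S_I$ is $\cR_I$.

Since $\tau$ is transitive on $I$, the components of $I$ all have the same
type, which is $A_1$, $A_2$, $B_2$ with $p=2$, or $G_2$ with $p=3$. In these
types the simple modules with a fundamental highest weight have dimension $2$,
$3$, $4$ and $7$, respectively. All other non-zero $p$-restricted weights give
larger dimensions (see for example~\cite{Lu01}). By Steinberg's tensor product
theorem, the non-trivial simple $kS_I$-modules of least dimension are
therefore those whose highest weight is a digit of $S_I$.

This property is preserved by the isomorphism $S_I\to S_{I'}$. So, given a
field embedding $\delta'$ of $\cR_{I'}$ in $k$, there is a field embedding
$\delta$ of $\cR_I$ with $\delta'\circ a=\delta$ on $\cR_I^\times$. The two
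fields have the same order, hence $\delta'^{-1}\circ\delta$ is a field
isomorphism which extends $a$. This proves existence, and uniqueness is clear.
The last statement follows from lemma~\ref{recognize}.
\epf

In particular, every such automorphism acts on $\Lambda$ by permuting the
digits.

\subsection{Extensions}\label{ssec:ext}

\begin{definition}\rm
An \emph{extension of $S$} is a finite group $\Gamma$, together with a
homomorphism $\pi:S\to\Gamma$ and an action of $\Gamma$ on $S$ by
automorphisms, such that
\[ \pi({}^gs)=g\pi(s)g^{-1},\qquad {}^{\pi(s)}s'=ss's^{-1}
\qquad(g\in\Gamma,\ s,s'\in S). \]
\end{definition}

So $\pi$ is a crossed module: its kernel is central and its image is normal.
We put
\[ M=\{g\in\Gamma\mid {}^gU=U\},\qquad N=M/\pi(U). \]
Then $\pi^{-1}(M)=B$, and $\Gamma=\pi(S)M$ by Sylow's theorem. We get an
induced homomorphism $\pi:H\to N$ with $N/\pi(H)\cong\Gamma/\pi(S)$. By
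proposition~\ref{aut} the group $N$ acts on $\cR$, and so on $\cD$ and on
$\Lambda$. The subgroup $\pi(H)$ acts trivially. The action on $\cD$ commutes
with $\varphi$.

Now let $\Galg$ be a linear algebraic group with a Steinberg endomorphism $F$
and unipotent radical $\mathbf V$. By the Lang--Steinberg theorem
$(\Galg/\mathbf V)^F=\Galg^F/\mathbf V^F$. Factoring out the normal
$p$-subgroup $\mathbf V^F$ changes neither the simple modules nor the set of
$p$-regular classes. So we may assume that $\Galg^\circ$ is reductive.

\begin{proposition}\label{examples}
(a) Let $\Galg^\circ$ be reductive, and let $\Talg\leq\Balg$ be an $F$-stable
maximal torus and Borel subgroup. Let $\pi:\Gt\to\Galg$ be the simply
connected covering of the derived group of $\Galg^\circ$. Then $\Galg^F$ is an
extension of $S=\Gt^F$, and $N\cong N_\Galg(\Balg,\Talg)^F$.

(b) If $S$ is perfect, then every finite group with a normal subgroup
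isomorphic to a central quotient of $S$ is an extension of $S$.
\end{proposition}
\pf (a) The endomorphism $F$ and the conjugations by elements of $\Galg$ lift
uniquely to $\Gt$, see~\cite[9.16]{St68}. Uniqueness shows that the action of
$\Galg^F$ commutes with $F$ and has the required properties. We choose the
torus and Borel subgroup of $\Gt$ above $\Talg$ and $\Balg$, and we put
$N_0=N_\Galg(\Balg,\Talg)^F$. All $F$-stable pairs $(\Balg,\Talg)$ are
conjugate under $\Galg^{\circ F}=\pi(S)\Talg^F$, so $\Galg^F=\pi(S)N_0$. It
follows that $M=\pi(B)N_0=\pi(U)\rtimes N_0$.

(b) The center of $S$ has order prime to $p$ and its Schur multiplier is a
$p$-group~\cite[\S6.1]{GLS98}. So $S$ is the quotient of the universal
covering group of the normal subgroup by the $p$-part of its center. Hence
automorphisms of the normal subgroup lift uniquely to $S$.
\epf

In case (a) the action of $N$ on $\Lambda$ is the one given by its action on
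the based root datum. Case (b) includes all almost simple groups with socle
$S/Z(S)$.

\section{Irreducible representations in defining characteristic}
\label{sec:main}

\subsection{Parameterization for arbitrary extensions}
Let $\Gamma$ be an extension of $S$. For $\lambda\in\Lambda$ let $M_\lambda$
and $N_\lambda$ be its stabilizers in $M$ and $N$. By proposition~\ref{aut},
$\Gamma_\lambda=\pi(S)M_\lambda$ is the stabilizer of the isomorphism class of
$L(\lambda)|_S$.

For $m\in M_\lambda$ there is a unique invertible linear map
$\theta_\lambda(m)$ on $L(\lambda)$ with
\[ \theta_\lambda(m)\rho_\lambda(s)\theta_\lambda(m)^{-1}=\rho_\lambda({}^ms)
\quad(s\in S),\qquad \theta_\lambda(m)v_\lambda=v_\lambda. \]
Indeed, a map with the first property is unique up to a scalar and stabilizes
the line $L(\lambda)^U$. Uniqueness shows that $\theta_\lambda$ is a
representation of $M_\lambda$ and that
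\begin{equation}\label{eq:theta}
\theta_\lambda(\pi(b))=\lambda(b)^{-1}\rho_\lambda(b)\qquad(b\in B).
\end{equation}

Let $E$ be a $kN_\lambda$-module on which $\pi(t)$ acts as the scalar
$\lambda(t)$ for all $t\in H$. We let $\Gamma_\lambda$ act on
$L(\lambda)\otimes E$ by
\[ \pi(s)m\cdot(v\otimes e)=\rho_\lambda(s)\theta_\lambda(m)v\otimes me
\qquad(s\in S,\ m\in M_\lambda). \]
This formula defines a representation of $S\rtimes M_\lambda$. The kernel of
$S\rtimes M_\lambda\to\Gamma_\lambda$ consists of the pairs $(b^{-1},\pi(b))$
with $b\in B$, and these act trivially by~\eqref{eq:theta}. So the action is
well defined. We put
\[ L(\lambda,E)=\Ind_{\Gamma_\lambda}^{\Gamma}(L(\lambda)\otimes E), \]
and we write $\Irr(N_\lambda\mid\lambda)$ for the set of isomorphism classes
of simple modules $E$ of this kind.

\begin{theorem}\label{main}
Let $\Gamma$ be any extension of $S$.
\begin{itemize}
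\item[(a)] The map $(\lambda,E)\mapsto L(\lambda,E)$ induces a bijection from
the $N$-orbits of pairs with $\lambda\in\Lambda$ and
$E\in\Irr(N_\lambda\mid\lambda)$ to the isomorphism classes of simple
$k\Gamma$-modules.
\item[(b)] The inverse map sends $V$ to $(\lambda,(V_\lambda)^U)$, where
$V_\lambda$ is a non-zero $L(\lambda)$-isotypic component of $V|_S$.
\item[(c)] Let $a$ be a pair of automorphisms of $\Gamma$ and $S$, compatible
with $\pi$ and the action, such that $a(U)=U$. Let $\gamma$ be an automorphism
of $k$. Then
\[ L(\lambda,E)\circ a\cong L(\lambda\circ a,E\circ a),\qquad
{}^\gamma L(\lambda,E)\cong L(\gamma\circ\lambda,{}^\gamma E). \]
\end{itemize}
\end{theorem}
\pf Consider the $k\Gamma_\lambda$-modules $W$ whose restriction to $S$ is a
multiple of $L(\lambda)$, and the $kN_\lambda$-modules $E$ on which $H$ acts
by $\lambda$. We claim that $W\mapsto W^U$ and $E\mapsto L(\lambda)\otimes E$
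are mutually inverse equivalences between these two categories.

By theorem~\ref{known}(c) we have
$(L(\lambda)\otimes E)^U=v_\lambda\otimes E$. This is isomorphic to $E$
because $\theta_\lambda$ fixes $v_\lambda$. Conversely,
\[ L(\lambda)\otimes W^U\to W,\qquad
\rho_\lambda(s)v_\lambda\otimes w\mapsto\pi(s)w, \]
is a well-defined isomorphism of $kS$-modules, as one sees by writing $W$ as a
direct sum of copies of $L(\lambda)$. An element $m\in M_\lambda$ sends
$\rho_\lambda(s)v_\lambda\otimes w$ to
$\rho_\lambda({}^ms)v_\lambda\otimes mw$, whose image is
$\pi({}^ms)mw=m\pi(s)w$. So the map is $\Gamma_\lambda$-linear, which proves
the claim.

Parts (a) and (b) now follow from theorem~\ref{known}(b) and the Clifford
correspondence for the normal subgroup $\pi(S)$. Part (c) follows from (b),
proposition~\ref{aut} and lemma~\ref{recognize}.
\epf

The condition $a(U)=U$ can always be achieved by composing with an inner
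automorphism. Schur indices over finite fields are trivial, so (c) also gives
the fields of definition and the simple modules over every finite field of
characteristic $p$. The simple modules of the groups $N_\lambda$ cannot be
eliminated from the description, since every finite group is an extension of
$S=1$.

\subsection{Connected groups}\label{ssec:conn}
Let $\Gamma=\Galg^F$ with $\Galg$ connected reductive, and let $\Galg'$ be the
derived group. Then $N=\Talg^F$ is abelian and acts trivially on $\Lambda$. So
the simple modules are the $L(\lambda,\chi)$, where
\[ \lambda\in\Lambda,\qquad\chi\in\Hom(\Talg^F,k^\times),\qquad
\chi\circ\pi=\lambda|_H, \]
and they restrict to $S$ as $L(\lambda)$. By lemma~\ref{recognize} this is a
form of the parameterization in~\cite{Cu70}. We now express it in terms of the
root datum.

Let $X$ be the character group of $\Talg$ and $\pi^*:X\to\Xt$ the induced map.
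The map $F-1$ is injective on $X$ and $\Xt$, and its cokernels are the
character groups of $\Talg^F$ and $H$, see~\cite[\S3.2]{Ca85}. Let $K$ be the
finite group $\ker(\pi:\Gt\to\Galg)$. We write $\hat K=\Hom(K,k^\times)$
additively, and $\bar\mu=\mu|_K$ for $\mu\in\Xt$. The finite group
$\Omega=\Xt/\pi^*X$ is the direct sum of its $p$-part $\Omega_p$ and of
$\hat K$. The map $F$ is bijective on $\hat K$ and nilpotent on $\Omega_p$.

Given $(\lambda,\chi)$, we choose $\xi\in X$ which restricts to $\chi$. Then
\begin{equation}\label{eq:eta}
\pi^*\xi=\lambda+(F-1)\eta
\end{equation}
for a unique $\eta\in\Xt$. As $\xi$ runs through the possible choices, $\eta$
runs through a coset of $\pi^*X$. So
$\nu(\lambda,\chi)=\bar\eta\in\hat K$ is well defined. If $\lambda_p$ and
$\eta_p$ denote the components in $\Omega_p$, then~\eqref{eq:eta} gives
\begin{equation}\label{eq:ppart}
\eta_p=(1-F)^{-1}\lambda_p.
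\end{equation}

\begin{corollary}\label{conn}
The map $L(\lambda,\chi)\mapsto(\lambda,\nu(\lambda,\chi))$ is a surjection
from the simple $k\Galg^F$-modules onto
\[ \{(\lambda,\nu)\in\Lambda\times\hat K\mid F\nu+\bar\lambda=\nu\}. \]
The linear characters of $(\Galg/\Galg')^F$ act simply transitively on each
fibre by tensoring.
\end{corollary}
\pf Restricting~\eqref{eq:eta} to $K$ gives $F\nu+\bar\lambda=\nu$. Given a
solution of this equation, choose $\eta$ with $\bar\eta=\nu$ which
satisfies~\eqref{eq:ppart}. Then $\lambda+(F-1)\eta\in\pi^*X$, and this proves
surjectivity.

For two parameters in the same fibre, \eqref{eq:ppart} shows that we can choose
$\xi$ and $\xi'$ with the same $\eta$. Then $\xi-\xi'$ lies in $\ker\pi^*$,
the character group of $\Galg/\Galg'$. Conversely, adding such a character to
$\xi$ does not change $\eta$. The action is free since $\Talg^F$ maps onto
$(\Galg/\Galg')^F$.
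\epf

\begin{remark}\rm
The equation for $\nu$ is solvable if and only if $\lambda$ is trivial on
$K^F$, and then it has $|K^F|$ solutions. After choosing base points we
recover the theorem of Brunat and Lübeck. Their sets (A), (B) and (C) are
these weights $\lambda$, the group $K^F$ and the group $(\Galg/\Galg')^F$.
\end{remark}

\subsection{An example}\label{ssec:example}
Let $\Galg^F=\PGL_2(9)$. We identify $\Xt$ with $\Z$, so that $\pi^*X=2\Z$ and
$\hat K=\Z/2\Z$. The parameters in corollary~\ref{conn} are the pairs
$(a+3b,\nu)$ with $a,b\in\{0,1,2\}$ of the same parity and $\nu\in\Z/2\Z$. The
field automorphism multiplies $\xi$ by $3$. Since
\[ 3(a+3b+8\eta)=(b+3a)+8(b+3\eta), \]
it sends $(a+3b,\nu)$ to $(b+3a,\nu+b)$. So it fixes four simple modules.

On the other hand, it fixes the three weights $0,4,8$ in the set (A). It acts
trivially on the groups (B) and (C), which have orders $2$ and $1$. So it has
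six fixed points on their direct product. Hence no bijection between that
product and the simple modules is equivariant for the natural actions.

\section{Restrictions from the algebraic group}\label{sec:lift}

A simple $k\Galg^F$-module may be the restriction of a $\Galg$-module whose
highest weight is not restricted. So we first determine all simple
$\Gt$-modules which remain simple for $S$.

\subsection{Cells}
We divide $\Delta$ into \emph{parts}. A simple factor of $\Gt$ of type $B_l$,
$C_l$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$, gives two parts: its
long and its short simple roots. The simple roots of any other simple factor
form one part. Each part is connected in the Dynkin diagram, and the non-zero
Cartan integers between different roots of a part are prime to $p$. By the
classification of isogenies~\cite[\S11]{St68}, $\tau$ permutes the parts and
$q_\alpha$ is constant on each part.

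A \emph{cell} is a set $\{p^i\omega_\alpha\mid\alpha\in J\}$, where $J$ is a
part and $i\geq0$. The set $\cD$ is a union of cells, and each cell is
uniquely of the form $F^nc$ with a cell $c\subseteq\cD$ and $n\geq0$. We say
that a weight \emph{belongs to} $c$ if it is a linear combination of the
elements of $c$ with coefficients in $\{0,\ldots,p-1\}$. A dominant weight is
uniquely a sum $\mu=\sum_c\mu_c$ with $\mu_c$ belonging to $c$. Steinberg's
tensor product theorems~\cite[1.1, 11.1]{St63} state that
\begin{equation}\label{eq:tensor}
L(\mu)\cong\bigotimes_c L(\mu_c).
\end{equation}

The next lemma is essentially due to Seitz~\cite[(1.6)]{Se87}. We include a
short proof.

\begin{lemma}\label{seitz}
If $\mu$ and $\mu'$ are non-zero and belong to the same cell, then the
$\Gt$-module $L(\mu)\otimes L(\mu')$ is not simple.
\end{lemma}
\pf After removing a Frobenius twist we may assume that $\mu$ and $\mu'$ are
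$p$-restricted. Let $\alpha_1,\ldots,\alpha_m$, $m\geq1$, be a shortest path
in the Dynkin diagram from the support of $\mu$ to the support of $\mu'$. It
lies in one part. Let $e_j$ and $f_j$ be the Chevalley generators for
$\alpha_j$ and $-\alpha_j$. We compare the multiplicities of the weight
$\kappa=\mu+\mu'-\alpha_1-\cdots-\alpha_m$.

Put $u_0=v_\mu$ and $u_j=f_ju_{j-1}$. Then $e_ju_{j-1}=0$, and so
$e_ju_j=c_ju_{j-1}$, where $c_1=\langle\mu,\alpha_1^\vee\rangle$ and
$c_j=-\langle\alpha_{j-1},\alpha_j^\vee\rangle$ for $j>1$. These integers are
prime to $p$, hence all $u_j$ are non-zero. In the same way all
$f_{j+1}\cdots f_mv_{\mu'}$ are non-zero. Their tensor products, for
$0\leq j\leq m$, show that $\kappa$ has multiplicity at least $m+1$ in
$L(\mu)\otimes L(\mu')$.

The $\kappa$-weight space of $L(\mu+\mu')$ is spanned by the vectors obtained
by applying $f_1,\ldots,f_m$ in some order to $v_{\mu+\mu'}$. Here $f_i$ and
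$f_j$ commute if $|i-j|>1$, and $f_jv_{\mu+\mu'}=0$ for $1<j<m$. So in a
non-zero vector no such $f_j$ is applied before both of its neighbours. If
$f_i$ is applied last, the vector is therefore
$f_i(f_{i-1}\cdots f_1)(f_{i+1}\cdots f_m)v_{\mu+\mu'}$. Thus $\kappa$ has
multiplicity at most $m$ in $L(\mu+\mu')$, and this module differs from the
tensor product.
\epf

\begin{proposition}\label{simple}
Let $\mu$ be dominant and $\lambda\in\Lambda$. Then
$L(\mu)|_S\cong L(\lambda)|_S$ if and only if $\mu=\sum_cF^{n_c}\lambda_c$ for
some integers $n_c\geq0$, where $c$ runs through the cells in $\cD$.
\end{proposition}
\pf Write $\mu=\sum_{c\subseteq\cD}\sum_{n\geq0}F^n\mu_{c,n}$ with $\mu_{c,n}$
belonging to $c$. Since $F$ is the identity on $S$, \eqref{eq:tensor} gives
$L(\mu)|_S\cong\bigotimes_{c,n}L(\mu_{c,n})|_S$. If two of the $\mu_{c,n}$
with the same $c$ are non-zero, this module is not simple by
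lemma~\ref{seitz}. Otherwise $\lambda'=\sum_{c,n}\mu_{c,n}$ lies in $\Lambda$,
and the module is $L(\lambda')|_S$ by~\eqref{eq:tensor}. Now apply
theorem~\ref{known}(b).
\epf

\subsection{The criterion}
We return to the notation of~\ref{ssec:conn}. For $\beta\in\hat K$ we put
\[ \cO(\beta)=\{\beta+F\beta+\cdots+F^{n-1}\beta\mid n\geq0\}. \]
This is the orbit of $0$ under the permutation $\nu\mapsto F\nu+\beta$ of the
finite set $\hat K$. In particular, each element of $\cO(\beta)$ occurs for
arbitrarily large $n$.

\begin{theorem}\label{lift}
Let $\Galg$ be connected reductive with a Steinberg endomorphism $F$. The
simple $k\Galg^F$-module $L(\lambda,\chi)$ is the restriction of a rational
$\Galg$-module if and only if
\[ \nu(\lambda,\chi)\in\sum_c\cO(\bar\lambda_c), \]
where $c$ runs through the cells in $\cD$.
\end{theorem}
\pf A $\Galg$-module with simple restriction is simple. The simple
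$\Galg$-module with highest weight $\xi\in X$ pulls back to the $\Gt$-module
$L(\pi^*\xi)$, and $\Talg^F$ acts on its highest weight line by $\xi$. By
theorem~\ref{main}(b) and proposition~\ref{simple}, it restricts to
$L(\lambda,\chi)$ if and only if
\[ \xi|_{\Talg^F}=\chi\quad\textrm{and}\quad
\pi^*\xi=\sum_cF^{n_c}\lambda_c\textrm{ for some }n_c\geq0. \]
The second equation implies that $\xi$ is dominant. It is
equation~\eqref{eq:eta} with $\eta$ equal to
\[ \eta'=\sum_c(1+F+\cdots+F^{n_c-1})\lambda_c. \]
Restricting $\eta'$ to $K$ shows that the condition is necessary.

Conversely, suppose that the condition holds. Then we can choose the $n_c$
such that $\bar\eta'=\nu(\lambda,\chi)$, and we can take all of them
arbitrarily large. As $F$ is nilpotent on $\Omega_p$, we then have
$\eta'_p=(1-F)^{-1}\lambda_p$. By~\eqref{eq:ppart}, $\eta'$ lies in the coset
of $\pi^*X$ which is attached to $(\lambda,\chi)$. So there is a $\xi$ which
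restricts to $\chi$ and satisfies~\eqref{eq:eta} with $\eta=\eta'$.
\epf

\begin{corollary}
All simple $k\Galg^F$-modules are restrictions of rational $\Galg$-modules if
and only if $K=1$, that is, if and only if $\Xt/\pi^*X$ is a $p$-group.
\end{corollary}
\pf If $K=1$ the condition in theorem~\ref{lift} always holds. Let $K\neq1$.
If $F$ fixes some $\nu\neq0$ in $\hat K$, then $(0,\nu)$ is a parameter in
corollary~\ref{conn}, and $\nu\notin\cO(0)=\{0\}$.

Otherwise $F-1$ is bijective on $\hat K$. Every fundamental weight has the
form $F^n\delta$ with $\delta\in\cD$, so there is a digit $\delta$ with
$\bar\delta\neq0$. Let $\nu$ be the solution of $F\nu+\bar\delta=\nu$. It is a
non-zero fixed point of the permutation which defines $\cO(\bar\delta)$, so it
is not in the orbit of $0$. Hence the modules above $(\delta,\nu)$ are not
restrictions.
\epf

\begin{remark}\rm
If $F$ acts trivially on $K$, the criterion says that $\nu(\lambda,\chi)$ lies
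in the subgroup generated by the $\bar\lambda_c$. For $\PGL_2(p^f)$ with $p$
odd it fails exactly when $\nu\neq0$ and all $p$-adic digits of $\lambda$ are
even. So exactly $((p+1)/2)^f$ of the $p^f+1$ simple modules are not
restrictions.

We do not treat disconnected $\Galg$ in this section. Already for finite
$\Galg$ the question would be which representations of the centralizer of an
automorphism extend to the whole group.
\end{remark}

\section{Application: $p$-regular classes}\label{sec:classes}

Let $\Gamma$ again be any extension of $S$. We denote by $\ell(\Gamma)$ the
number of simple $k\Gamma$-modules, which is also the number of $p$-regular
classes of $\Gamma$. Since $\pi(H)$ is a normal $p'$-subgroup of $N$, the
$p$-regular elements of any subgroup between $\pi(H)$ and $N$ form a union of
cosets of $\pi(H)$. For $O\subseteq\cD$ we put
$\omega_O=\sum_{\delta\in O}\delta\in\Lambda$.

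\subsection{The number of classes}

\begin{theorem}\label{count}
For every extension $\Gamma$ of $S$ we have
\[ \ell(\Gamma)=\frac1{|N|\,|H|}\sum_{(x,y,t)}p^{\,n(x,y,t)}. \]
The sum is over all $(x,y,t)\in N\times N\times H$ such that $x$ is
$p$-regular and $\pi(t)=xyx^{-1}y^{-1}$. The exponent $n(x,y,t)$ is the number
of orbits $O$ of $\langle x,y\rangle$ on $\cD$ with $\omega_O(t)=1$.
\end{theorem}
\pf We fix an embedding $k^\times\to\mathbb C^\times$, and we use it to define
Brauer characters and to consider weights as complex characters of $H$.

Let $\lambda\in\Lambda$. Let $\mathcal F$ be the space of class functions $f$
on the $p$-regular elements of $N_\lambda$ with $f(\pi(t)x)=\lambda(t)f(x)$
for $t\in H$. The operator
\[ f\mapsto\Big(x\mapsto\frac1{|H|}\sum_{t\in H}\lambda(t)^{-1}f(\pi(t)x)\Big)
\]
projects the space of all class functions onto $\mathcal F$. It sends the
Brauer character of a simple module to that of its $\lambda$-eigenspace for
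$H$, and this eigenspace is a submodule. The irreducible Brauer characters
form a basis of the class functions, so
$\dim\mathcal F=|\Irr(N_\lambda\mid\lambda)|$.

The group $H\rtimes N_\lambda$ permutes the $p$-regular elements of
$N_\lambda$ by $(t,y)\cdot x=\pi(t)yxy^{-1}$. The dimension of $\mathcal F$ is
the multiplicity of the linear character $(t,y)\mapsto\lambda(t)$ in this
permutation representation. Hence
\[ |\Irr(N_\lambda\mid\lambda)|=\frac1{|N_\lambda|\,|H|}
\sum_{(x,y,t),\ x,y\in N_\lambda}\lambda(t), \]
where the triples are as in the statement. By theorem~\ref{main} we get
$\ell(\Gamma)$ by multiplying with $|N_\lambda|/|N|$ and summing over
$\lambda$. This yields
\[ \ell(\Gamma)=\frac1{|N|\,|H|}\sum_{(x,y,t)}\
\sum_{\lambda\in\Lambda^{\langle x,y\rangle}}\lambda(t). \]

Fix a triple. The weights fixed by $x$ and $y$ are the sums
$\sum_Oa_O\omega_O$ with $0\leq a_O<p$, where $O$ runs through the orbits of
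$\langle x,y\rangle$ on $\cD$. With $\zeta_O=\omega_O(t)$ the inner sum is
\[ \prod_O(1+\zeta_O+\cdots+\zeta_O^{p-1})
=p^{\,n(x,y,t)}\prod_{O,\ \zeta_O\neq1}\frac{\zeta_O^p-1}{\zeta_O-1}. \]
We have $\zeta_O^p=\zeta_{\varphi O}$, so $\varphi$ permutes the orbits with
$\zeta_O\neq1$. Therefore the last product is $1$.
\epf

\begin{corollary}\label{special}
(a) Let $\Galg$ be connected reductive with a Steinberg endomorphism $F$, in
any characteristic. The number of semisimple classes of $\Galg^F$ is
\[ |Z(\Galg)^{\circ F}|\sum_{z\in K^F}\ \prod_{\alpha\in\Delta,\
\omega_\alpha(z)=1}q_\alpha. \]

(b) Let $A$ be a finite group acting on $S$ and stabilizing $U$. Then
\[ \ell(S\rtimes A)=\frac1{|A|}\sum_{(a,b)}p^{\,|\cD/\langle a,b\rangle|}, \]
where the sum is over the commuting pairs in $A$ with $p$-regular $a$.
\end{corollary}
\pf (a) Here $N=\Talg^F$ is abelian of order prime to $p$ and acts trivially
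on $\cD$. So the triples form the set $\Talg^F\times\Talg^F\times K^F$. We
have $|\Talg^F|=|H|\,|Z(\Galg)^{\circ F}|$, because isogenous tori have the
same number of fixed points.

(b) Here $N=H\rtimes A$. Above each pair $(a,b)$ there are $|H|^2$ triples.
Each $\omega_O$ extends to a linear character of $H\rtimes\langle a,b\rangle$,
so it is trivial on the commutator $t$.
\epf

Part (a) contains all entries of~\cite[Table~2]{BL13}. For instance, a central
element of order $d$ in $\SL_{l+1}(k)$ is in the kernel of $(l+1)/d-1$
fundamental weights, and this gives the entry for type $A_l$.

As a disconnected example take $\Gamma=\operatorname{O}^\pm_{2l}(q)$ with $q$
odd and $l\geq2$. Then $|N|=2|\Talg^F|$ and $|H|=|\Talg^F|$. The pairs $x,y$
in $\Talg^F$ contribute $(q^l+q^{l-2})/2$. For each of the other
$3|\Talg^F|^2$ pairs there are two elements $t$, since $N/\pi(H)$ has order
$4$. For these pairs the $\omega_O$ are characters of $\Talg$ fixed by $N$, so
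they are trivial on the commutator and $p^{n(x,y,t)}=q^{l-1}$. Thus
$\ell(\Gamma)=(q^l+6q^{l-1}+q^{l-2})/2$.

\subsection{A parameterization of the classes}
For $x\in N$ let $\cR^x$ be the ring of fixed points. In terms
of~\eqref{eq:R} it consists of the families which are constant on the
$\langle x\rangle$-orbits in $\cD$. It has $p^{|\cD/\langle x\rangle|}$
elements. For $t\in H$ we define $\Nm_x(t)\in\cR^x$ by
$\Nm_x(t)_\delta=\omega_O(t)$, where $O$ is the $\langle x\rangle$-orbit of
$\delta$. The group $H\rtimes N$ acts on the set
\[ \cC=\{(x,r)\mid x\in N\textrm{ $p$-regular},\ r\in\cR^x\} \]
by
\[ t\cdot(x,r)=(\pi(t)x,\Nm_x(t)^{-1}r),\qquad
y\cdot(x,r)=(yxy^{-1},{}^yr). \]

Let $s\in S$, and let $m\in M$ have image $x\in N$. We define
\[ r(s,m)_\delta=\tr\big(\rho_{\omega_O}(s)\theta_{\omega_O}(m)\big), \]
with $O$ as before. By lemma~\ref{recognize} the twist of $L(\omega_O)|_S$ by
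$\varphi$ is $L(\omega_{\varphi O})|_S$. The operators $\theta$ correspond
under this isomorphism, by their uniqueness. So $r(s,m)\in\cR^x$
by~\eqref{eq:R}. If $\pi(s)m$ is $p$-regular, then so is its image in
$N/\pi(H)$, and hence so is $x$.

\begin{theorem}\label{classes}
The map $\pi(s)m\mapsto(x,r(s,m))$ induces a bijection from the $p$-regular
conjugacy classes of $\Gamma$ to the orbits of $H\rtimes N$ on $\cC$.
\end{theorem}

For the proof we need an ordering of the weights. Choose $e$ such that $F^e$
acts on $\Xt$ as a scalar $Q>1$. Let $h_0:\Xt\to\Z$ be the sum of the positive
coroots, and put $h=\sum_{i=0}^{e-1}h_0\circ F^i$. Then $h$ is positive on
simple roots and on fundamental weights. For dominant $\mu\neq0$ we have
$h(F\mu)-h(\mu)=(Q-1)h_0(\mu)>0$.

\begin{lemma}\label{height}
If $\lambda\in\Lambda$ and $L(\lambda)|_S$ is a composition factor of
$L(\mu)|_S$, then $h(\lambda)\leq h(\mu)$.
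\end{lemma}
\pf We use induction on $h(\mu)$. The case $\mu\in\Lambda$ is clear. Otherwise
$\mu=\mu_0+F\mu_1$ with $\mu_1\neq0$. By theorem~\ref{known}(a), $L(\mu)$ has
the same restriction to $S$ as $L(\mu_0)\otimes L(\mu_1)$. All composition
factors $L(\mu')$ of this $\Gt$-module satisfy
$h(\mu')\leq h(\mu_0+\mu_1)<h(\mu)$.
\epf

\noindent\textbf{Proof of theorem~\ref{classes}.}
\emph{The map is well defined.} The other decompositions of $\pi(s)m$ are
given by $(sb^{-1},\pi(b)m)$ with $b\in B$. By~\eqref{eq:theta} this changes
$(x,r(s,m))$ by the action of $bU\in H$. Conjugation by $\pi(s_1)$ replaces
$s$ by $s_1s\,({}^ms_1)^{-1}$. This conjugates the operator
$\rho_{\omega_O}(s)\theta_{\omega_O}(m)$ by $\rho_{\omega_O}(s_1)$, so it does
not change $r(s,m)$. By proposition~\ref{aut}, conjugation by an element of
$M$ changes $(x,r(s,m))$ by the action of its image in $N$.

\emph{Both sets have the same size.} The element $(t,y)$ fixes $(x,r)$ if and
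only if $\pi(t)=xyx^{-1}y^{-1}$ and ${}^yr=\Nm_x(t)\,r$. Assume the first
equation. Then $x$ and $y$ commute on $\cD$. The second equation is
$\F_p$-linear in $r\in\cR^x$, so we can find the dimension of its solution
space after tensoring with $k$. There we have one unknown for each
$\langle x\rangle$-orbit. The equations split into one cyclic system for each
$\langle x,y\rangle$-orbit $O$, and the product of the coefficients in this
system is $\omega_O(t)$. The system has a one-dimensional solution space if
$\omega_O(t)=1$, and only the zero solution otherwise. So there are
$p^{n(x,y,t)}$ solutions $r\in\cR^x$. By the orbit counting lemma and
theorem~\ref{count}, the number of orbits on $\cC$ is $\ell(\Gamma)$.

\emph{The map is surjective.} Fix a $p$-regular $x\in N$ and a $p$-regular
preimage $m\in M$, and let $\Sigma=S\rtimes\langle m\rangle$. For
$\lambda\in\Lambda^x$ the operator $\theta_\lambda(m)$ extends
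$L(\lambda)|_S$ to $\Sigma$. We put
$\psi_\lambda(s)=\tr(\rho_\lambda(s)\theta_\lambda(m))$. These functions on
$S$ are linearly independent, because $kS$ maps onto
$\prod_\lambda\operatorname{End}_kL(\lambda)$.

Since $\Sigma/S$ is cyclic, there are two kinds of simple $k\Sigma$-modules.
Those of the first kind restrict to some $L(\lambda)|_S$ with
$\lambda\in\Lambda^x$, and their trace on the coset $Sm$ is a non-zero
multiple of $\psi_\lambda$. The others are induced from a proper subgroup
containing $S$, and their trace on $Sm$ is zero.

Write $\lambda\in\Lambda^x$ as $\sum_Oa_O\omega_O$, where $O$ runs through the
$\langle x\rangle$-orbits and $0\leq a_O<p$. The function
$\Psi_\lambda=\prod_O\psi_{\omega_O}^{a_O}$ is the trace on $Sm$ of the
$k\Sigma$-module $\bigotimes_OL(\omega_O)^{\otimes a_O}$. As a $\Gt$-module
this tensor product has $L(\lambda)$ once as a composition factor, and all
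other factors have smaller highest weights. By lemma~\ref{height}, its
restriction to $S$ has $L(\lambda)$ once, and all other factors $L(\lambda')$
satisfy $h(\lambda')<h(\lambda)$. Therefore
\[ \Psi_\lambda\in k^\times\psi_\lambda+
\sum_{\lambda'\in\Lambda^x,\ h(\lambda')<h(\lambda)}k\,\psi_{\lambda'}. \]
So the $\Psi_\lambda$ are linearly independent. There are
$|\Lambda^x|=|\cR^x|$ of them, and they all factor through the map
$s\mapsto r(s,m)$ from $S$ to $\cR^x$. Hence this map is surjective.

Finally, the $p'$-part of $sm\in\Sigma$ has the form $s'm$ with $s'\in S$,
because $m$ is $p$-regular. It has the same trace as $sm$ on every
$k\Sigma$-module, so $r(s',m)=r(s,m)$. Its image $\pi(s')m$ in $\Gamma$ is
$p$-regular. This proves surjectivity, and with it the theorem.
\epf

\begin{remark}\rm
For $\Gamma=S$ the theorem is Steinberg's parameterization of the semisimple
classes by the values of the fundamental characters. For connected reductive
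$\Galg$ it identifies the semisimple classes of $\Galg^F$ with the commutative
monoid $(\Talg^F\times\cR)/H$, where $H$ is embedded by
$t\mapsto(\pi(t),t^{-1})$. The homomorphisms from this monoid to the
multiplicative monoid of $k$ are exactly the pairs $(\chi,\lambda)$
of~\ref{ssec:conn}. So the semisimple classes and the simple modules are dual
to each other.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHR20} P.~Achar, W.~Hardesty and S.~Riche, \emph{Representation
theory of disconnected reductive groups}, Doc. Math. 25 (2020);
arXiv:1810.06851.

\bibitem{Br10} O.~Brunat, \emph{Counting $p'$-characters in finite reductive
groups}, J. London Math. Soc. 81 (2010); arXiv:0906.1790.

\bibitem{BL13} O.~Brunat and F.~Lübeck, \emph{On defining characteristic
representations of finite reductive groups}, J. Algebra 395 (2013);
arXiv:1211.3692.

\bibitem{Ca85} R.~W.~Carter, \emph{Finite groups of Lie type. Conjugacy
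classes and complex characters}, Wiley, 1985.

\bibitem{Cu70} C.~W.~Curtis, \emph{Modular representations of finite groups
with split $(B,N)$-pairs}, in: Seminar on algebraic groups and related finite
groups, Lecture Notes in Math. 131, Springer, 1970.

\bibitem{DM15} F.~Digne and J.~Michel, \emph{Complements on disconnected
reductive groups}, Pacific J. Math. 279 (2015), 203--228.

\bibitem{EG23} S.~Eberhard and D.~Garzoni, \emph{Conjugacy classes of
derangements in finite groups of Lie type}, arXiv:2302.01655.

\bibitem{GLS98} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The
classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Hz09} F.~Herzig, \emph{The weight in a Serre-type conjecture for tame
$n$-dimensional Galois representations}, Duke Math. J. 149 (2009), 37--116.

\bibitem{Lu01} F.~Lübeck, \emph{Small degree representations of finite
Chevalley groups in defining characteristic}, LMS J. Comput. Math. 4 (2001),
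135--169.

\bibitem{Mo03} S.~Mohrdieck, \emph{Conjugacy classes of non-connected
semisimple algebraic groups}, Transform. Groups 8 (2003), 377--395.

\bibitem{NT11} G.~Navarro and P.~H.~Tiep, \emph{A reduction theorem for the
Alperin weight conjecture}, Invent. Math. 184 (2011), 529--565.

\bibitem{Se87} G.~M.~Seitz, \emph{The maximal subgroups of classical algebraic
groups}, Mem. Amer. Math. Soc. 365, 1987.

\bibitem{Sp13} B.~Späth, \emph{A reduction theorem for the blockwise Alperin
weight conjecture}, J. Group Theory 16 (2013), 159--220.

\bibitem{St63} R.~Steinberg, \emph{Representations of algebraic groups},
Nagoya Math. J. 22 (1963), 33--56.

\bibitem{St65} R.~Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. IH\'ES 25 (1965), 49--80.

\bibitem{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80, 1968.

\end{thebibliography}

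\end{document}
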